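\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,lmodern}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\begin{document}

\title[Holes in the space of growth functions]{A formula for holes in the space of growth functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Infinite-dimensional, finitely generated algebras have increasing and submultiplicative growth functions. Answering a question of Zelmanov, Greenfeld proved that the converse fails up to asymptotic equivalence, even among the functions which dominate a prescribed subexponential function.

We give a short, self-contained proof of this theorem. The counterexamples are given by a single formula, from which submultiplicativity can be read off with no induction and no division into cases. The same formula yields counterexamples below any prescribed super-polynomial function.
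\end{abstract}

\maketitle

\section{Introduction}

\subsection{Growth functions}
Let $A$ be an associative algebra over a field $F$, generated by a finite-dimensional subspace $V$. Its growth function is:
$$\gamma_{A,V}(n)=\dim_F\left(F+V+\cdots+V^n\right).$$
For functions $f,g\colon\mathbb{N}\rightarrow\mathbb{N}=\{1,2,\dots\}$, write $f\preceq g$ if there is $C\in\mathbb{N}$ such that $f(n)\leq g(Cn)$ for all $n$. We call $f$ and $g$ \textit{equivalent}, $f\sim g$, if $f\preceq g\preceq f$. The equivalence class of $\gamma_{A,V}$ does not depend on $V$. The \textit{discrete derivative} of $f$ is $f'(n)=f(n)-f(n-1)$, with $f'(1)=f(1)$. A function $g$ is \textit{subexponential} if for each $\varepsilon>0$ we have $g(n)\leq 2^{\varepsilon n}$ for all $n\gg 1$.

When $A$ is infinite-dimensional, $\gamma=\gamma_{A,V}$ has two basic properties:
\begin{itemize}
\item It is \textit{increasing}: $\gamma(n)<\gamma(n+1)$;
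\item It is \textit{submultiplicative}: $\gamma(m+n)\leq\gamma(m)\gamma(n)$.
\end{itemize}

\subsection{Holes in the space of growth functions}
These two properties come close to describing all growth functions. Smoktunowicz and Bartholdi \cite{SB} realized every function which has them, up to a polynomial factor, as the growth of an algebra. Bell and Zelmanov \cite{BZ} characterized growth functions, up to equivalence, by inequalities on discrete derivatives, and Greenfeld \cite{Gaps} deduced that a linear factor suffices. Some error is unavoidable, since by Bergman's gap theorem \cite{Bergman} no growth lies strictly between linear and quadratic. Above that gap, Zelmanov and Alahmadi--Alsulami--Jain--Zelmanov asked:

\begin{ques}[{\cite{AAJZ}; see \cite[Question~1.2]{Gaps}}]
Is every increasing, submultiplicative function $f\succeq n^2$ equivalent to the growth function of a finitely generated algebra?
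\end{ques}

Greenfeld showed that the answer is negative, and that no subexponential lower bound changes it. Our purpose is to give a simple proof of his result.

\begin{thm}[{Greenfeld \cite{How}, \cite[Theorem~1.3]{Gaps}}]\label{main}
For every subexponential function $g\colon\mathbb{N}\rightarrow\mathbb{N}$ there is a function $f\colon\mathbb{N}\rightarrow\mathbb{N}$ with the following properties:
\begin{itemize}
\item $f$ is increasing and submultiplicative, and $f'(n)\geq n+1$ for all $n$;
\item $f\succeq g$;
\item No finitely generated algebra, over any field, has growth equivalent to $f$.
\end{itemize}
\end{thm}

We show that for a sufficiently sparse sequence $a_1<a_2<\cdots$ one can take:
$$f(n)=2^{h(n)}+(n+1)^2,\qquad h(n)=\max_{k\geq 1}\ \min\left\{a_k,\left\lceil\frac{n}{(k-1)!}\right\rceil\right\}.$$
The choice $a_k=k!$ already answers the question. A denser sequence gives arbitrarily slow super-polynomial examples (Corollary \ref{slow}).

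The equivalence relation above is the one used in \cite{BZ,Gaps}, and the theorem depends on it. If $f\preceq g$ is relaxed to $f(n)\leq Cg(Cn)$, then the question has a positive answer, by a recent result of Greenfeld \cite[Theorem~1.2]{Lie}.

\subsection{Relation to earlier proofs}
The underlying strategy is Greenfeld's \cite{How,Gaps}. The discrete derivative of a growth function is submultiplicative (cf.~Bell and Zelmanov \cite[Proposition~2.1]{BZ}), so a long stretch of small increments cannot be followed by a huge one. Proposition \ref{obstruction} is a streamlined variant of \cite[Proposition~4.2]{Gaps}, which expresses this principle. Increments over factorial scales are also compared in \cite[Section~2]{GMZ}, for a different realization problem.

The bulk of the proof in \cite{How,Gaps} goes into producing a \textit{submultiplicative} function which behaves in this way. There the function is defined recursively along two interlocking sequences of parameters, the accumulated rounding errors are estimated, and submultiplicativity is verified by an induction with more than a dozen cases. Our contribution is to replace all of this by the formula above. It is assembled by truncations, maxima and sums, so its submultiplicativity follows from standard closure properties, whatever the sequence $\{a_k\}$ is. None of the cited results is used in the proof.

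\section{Arbitrarily rapid holes}

\subsection{An asymptotic obstruction}

\begin{lem}\label{increments}
Let $\gamma=\gamma_{A,V}$ be a growth function. Then for all $d,n\in\mathbb{N}$:
$$\gamma(dn)-\gamma(n)\leq\bigl(1+\gamma(3n)-\gamma(n)\bigr)^d.$$
\end{lem}

\begin{proof}
Put $A_i=F+V+\cdots+V^i$. Since $A_iA_j=A_{i+j}$, multiplication induces a surjection:
$$(A_i/A_{i-1})\otimes_F(A_j/A_{j-1})\longrightarrow A_{i+j}/A_{i+j-1},$$
so $\gamma'(i+j)\leq\gamma'(i)\gamma'(j)$ for $i,j\geq 2$. Every integer $m\in(n,dn]$ is a sum of at most $d$ integers from $(n,3n]$: split it into parts equal to $n+1$ and add the remainder to one of the parts. Hence $\gamma'(m)$ is at most the coefficient of $t^m$ in:
$$\Bigl(1+\sum_{n<i\leq 3n}\gamma'(i)\,t^i\Bigr)^d.$$
All coefficients of this polynomial are non-negative, so $\sum_{n<m\leq dn}\gamma'(m)$ is at most its value at $t=1$. This is the required inequality.
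\end{proof}

\begin{prop}\label{obstruction}
If $f\colon\mathbb{N}\rightarrow\mathbb{N}$ is equivalent to the growth function $\gamma$ of a finitely generated algebra, then there is $D\in\mathbb{N}$ such that for all $n\in\mathbb{N}$:
$$f(2Dn)-f(Dn)\leq\bigl(1+f(Dn)-f(n)\bigr)^{2D}.$$
\end{prop}

\begin{proof}
Let $C_1,C_2\in\mathbb{N}$ satisfy $f(n)\leq\gamma(C_1n)$ and $\gamma(n)\leq f(C_2n)$ for all $n$, and put $D=3C_1C_2$. Writing $m=C_1n$, we have:
$$f(n)\leq\gamma(m)\leq\gamma(3m)\leq f(Dn),\qquad f(2Dn)\leq\gamma(2Dm).$$
Together with Lemma \ref{increments}, this gives:
\begin{align*}
f(2Dn)-f(Dn)&\leq\gamma(2Dm)-\gamma(m)\\
&\leq\bigl(1+\gamma(3m)-\gamma(m)\bigr)^{2D}\leq\bigl(1+f(Dn)-f(n)\bigr)^{2D}.\qedhere
\end{align*}
\end{proof}

\subsection{Constructing the function}\label{construction}
Given positive integers $a_1<a_2<\cdots$, define:
$$h_k(n)=\min\left\{a_k,\left\lceil\frac{n}{(k-1)!}\right\rceil\right\},\qquad h(n)=\max_{k\geq 1}h_k(n),$$
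$$f(n)=2^{h(n)}+(n+1)^2.$$
The maximum exists because every $h_k(n)$ lies in $\{1,\dots,n\}$.

\begin{prop}\label{submul}
The function $f$ is submultiplicative, and $f'(n)\geq 2n+1$ for all $n$. In particular, $f$ is increasing.
\end{prop}

\begin{proof}
The functions $n\mapsto\lceil n/(k-1)!\rceil$ are positive, non-decreasing and subadditive. These properties pass to $h_k$, since $\min\{a,x+y\}\leq\min\{a,x\}+\min\{a,y\}$ for $a,x,y\geq 0$, and then to the pointwise maximum $h$. Monotonicity of $h$ gives $f'(n)\geq 2n+1$, and subadditivity gives:
\[
f(m+n)\leq 2^{h(m)}2^{h(n)}+(m+1)^2(n+1)^2\leq f(m)f(n).\qedhere
\]
\end{proof}

\subsection{The function is not equivalent to a growth function}

\begin{prop}\label{notequiv}
Suppose that $\log k!=o(a_k)$ as $k\rightarrow\infty$. Then no finitely generated algebra has growth equivalent to $f$.
\end{prop}

\begin{proof}
Put $N_k=k!\,a_k$. If $N_k/k\leq n\leq N_k$ then $h_k(n)=a_k$, while $h_j(n)\leq a_j<a_k$ for $j<k$ and $h_j(n)\leq\lceil n/k!\rceil\leq a_k$ for $j>k$. Thus $h$ has a long plateau:
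\begin{equation}\label{plateau}
h(n)=a_k\qquad\text{for } N_k/k\leq n\leq N_k.
\end{equation}
After the plateau it rises:
\begin{equation}\label{jump}
h(2N_k)\geq h_{k+1}(2N_k)=\min\{a_{k+1},2a_k\}\geq a_k+1.
\end{equation}

Assume that $f$ is equivalent to a growth function, and let $D$ be as in Proposition \ref{obstruction}. For every $k\geq D$, the number $n=N_k/D$ is an integer in $[N_k/k,N_k]$. Applying the proposition to this $n$, and using \eqref{plateau} and \eqref{jump}, we get:
$$2^{a_k}\leq f(2N_k)-f(N_k)\leq\bigl(1+(N_k+1)^2-(n+1)^2\bigr)^{2D}\leq(2N_k)^{4D}.$$
Therefore $a_k\leq 4D\left(1+\log_2k!+\log_2a_k\right)=o(a_k)$, a contradiction.
\end{proof}

\subsection{Choosing the sequence: Proof of Theorem \ref{main}}

\begin{proof}[{Proof of Theorem \ref{main}}]
As $g$ is subexponential, there are integers $a_1<a_2<\cdots$ such that:
$$a_k\geq k!\qquad\text{and}\qquad g(n)\leq 2^{n/k!}\ \text{ for all } n\geq a_k.$$
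Let $f$ be the corresponding function from Subsection \ref{construction}. By Propositions \ref{submul} and \ref{notequiv}, it remains to check that $f\succeq g$.

Given $n\geq a_1$, take $k$ with $a_k\leq n<a_{k+1}$. Then $h(n)\geq h_{k+1}(n)=\lceil n/k!\rceil$, so $f(n)\geq 2^{n/k!}\geq g(n)$. Now let $C=\max\{g(1),\dots,g(a_1)\}$. Then $f(Cn)\geq\max\{C,f(n)\}\geq g(n)$ for every $n\in\mathbb{N}$.
\end{proof}

A different choice of the sequence places holes just above the polynomial range.

\begin{cor}\label{slow}
Let $u\colon\mathbb{N}\rightarrow\mathbb{N}$ satisfy $\log u(n)/\log n\rightarrow\infty$. Then there is an increasing, submultiplicative function $f$, with $f'(n)\geq n+1$ for all $n$ and $f(n)\leq u(n)$ for all $n\gg 1$, such that no finitely generated algebra has growth equivalent to $f$.
\end{cor}

\begin{proof}
Put $u_k=\min\{u(n)\ |\ n>(k-1)!\}$ and $a_k=k+\lfloor\frac{1}{2}\log_2u_k\rfloor$. This sequence is increasing. The assumption on $u$ gives $\log (k-1)!=o(a_k)$, hence also $\log k!=o(a_k)$, so Propositions \ref{submul} and \ref{notequiv} apply to the corresponding $f$.

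Given $n\geq 2$, take $k$ with $(k-1)!<n\leq k!$. Then $h(n)\leq h(N_k)=a_k$ by \eqref{plateau}, and $2^k\leq 4(k-1)!<4n$. Consequently:
$$f(n)\leq 2^k\sqrt{u_k}+(n+1)^2\leq 4n\sqrt{u(n)}+(n+1)^2,$$
which is at most $u(n)$ for $n\gg 1$.
\end{proof}

\end{document}
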